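\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, amsmath}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}[1]{\medskip\emph{#1}.}

\begin{document}

\noindent{\LARGE \bfseries The Threshold for Leaper Tours}\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} \parbox{352pt}{\footnotesize \emph{Abstract}. For every free $(p, q)$-leaper we determine, up to an absolute constant factor, the least $N$ such that the leaper tours all boards of even area with both sides at least $N$. The answer is an explicit function of the continued fraction expansions of $p/q$. Its order is $q \log\log q$ for the best leapers, $q^{3/2}$ when $p = 1$, and $q^2$ for the worst leapers. That $N$ is finite was conjectured by Erde in 2012.} \end{center}

\section{Introduction}

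The \emph{$(p, q)$-leaper} is the piece whose moves are the vectors $(\pm p, \pm q)$ and $(\pm q, \pm p)$. It \emph{tours} a board if its moves on that board form a Hamiltonian graph. By an observation of Jelliss and Willcocks (\cite{JW}), this requires $p$ and $q$ to be relatively prime and of opposite parity. Such a leaper is called \emph{free}. Throughout, $L$ is a free $(p, q)$-leaper with $0 < p < q$.

Schwenk listed all boards toured by the knight in \cite{S}. Knuth showed in \cite{Kn} that $L$ tours no board with a side of length $2q$ and no square board of side below $2(p + q)$. Beluhov proved in \cite{B1} that $L$ does tour the square board of side $2(p + q)$, as Willcocks had conjectured.

Larger boards may fail again. Ong showed in \cite{O} that when $q = p + 1$, no board with a side of length $2(ap + b)$, $1 \le a \le b \le p$, admits a tour. Let the \emph{threshold} $N(p, q)$ be the least $N$ such that $L$ tours every board of even area whose sides are both at least $N$. Erde conjectured in \cite{E} that the threshold is always finite.

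Kam\v{c}ev proved in \cite{Ka} that the $(1, q)$-leaper tours all square boards of even side at least $q(6q + 2)$. Beluhov proved in \cite{B3} that $L$ tours all sufficiently large boards with two even sides.

We find the order of the threshold for each individual leaper. It depends on two quantities.

Set $r_0 = q$ and $r_1 = p$, and let $r_{i + 1}$ be the distance from $r_{i - 1}$ to the nearest even multiple of $r_i$. Consecutive terms are relatively prime and of opposite parity, so the sequence decreases until $r_\ell = 1$ and $r_{\ell + 1} = 0$. The number $\ell$ is the length of the even continued fraction of $q/p$, an expansion first connected with leapers in \cite{B2}.

Next, let $0/1 = a_0/b_0$, $a_1/b_1$, \ldots, $a_\nu/b_\nu = p/q$ be the convergents of the ordinary continued fraction of $p/q$, written with last partial quotient at least two, and set
\[\beta = \sum_{i = 0}^{\nu - 1} \frac{b_{i + 1}}{b_i^2}.\]

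We prove that there are absolute positive constants $c$ and $C$ such that
\[c\,q\bigl(\ell + \sqrt{\beta}\bigr) \le N(p, q) \le C\,q\bigl(\ell + \sqrt{\beta}\bigr).\]
More precisely, a board of even area has a tour once its sides are large compared with $q\ell$ and its area is large compared with $q^2\beta$ (Theorem 1). The lower bound holds already for square boards (Theorem 2).

\section{Preliminaries}

The $m \times n$ board $B$ consists of the cells $(x, y)$ with $0 \le x < m$ and $0 \le y < n$. A cell is \emph{black} if $x + y$ is even and \emph{white} otherwise. An \emph{arc} is a directed move, from its \emph{tail} to its \emph{head}. A \emph{pseudotour} is a two-factor of the leaper graph. All constants implied by $O(\cdot)$ are absolute.

Two edges $ab$ and $cd$ of a pseudotour form a \emph{switch} if $bc$ and $da$ are moves. If they lie on different cycles, replacing them with $bc$ and $da$ merges the cycles. Given a family of switches no two of which share an edge, we can process them one at a time and obtain a pseudotour in which the four cells of each switch lie on one cycle. Cells which were on one cycle remain so. This is the argument of \cite[Lemma 2]{B1}.

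We use Hall's theorem for locally finite graphs, the integrality of network flows, and the following four results.

(A) In a rectangular grid graph of even area with both sides at least four, any two vertices of opposite colours are the ends of a Hamiltonian path (\cite{IPS}).

(B) If one matching of a bipartite graph covers a set in the first part and another covers a set in the second part, then some matching covers both sets (\cite{MD}). This holds for infinite graphs too, since on each component of the union one of the two matchings will serve.

(C) If the vertices of a finite graph of maximum degree at most $\Delta \ge 1$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class (\cite{Ha}).

(D) If $g$ has period $1$ and total variation $V$ on a period, and $a/b$ is a reduced fraction with $|\alpha - a/b| \le 1/b^2$, then $|\sum_{j = 0}^{b - 1} g(t + j\alpha) - b\int_0^1 g| \le V$ for all $t$. This is the Denjoy--Koksma inequality (\cite{He}).

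The number $\ell$ enters through the next lemma. The \emph{range} of a sequence indexed by $\Z$ is the largest absolute value of a sum of consecutive terms. (Complete sums of the sequences below are essentially Hardy sums; see \cite{L} for their relation to continued fractions.)

\st{Lemma 1} The sequence $\sigma_i = (-1)^{i + \ceil{iq/p}}$ has range $\ell$. The sequence $\tau_v = (-1)^{v + \floor{vp/q}}$ has range $\ell + 1$.

\st{Proof} For $P > 0$ and $P + Q$ odd, let $R(Q/P)$ be the range of $(-1)^{k + \floor{kQ/P}}$. It is finite because a shift by $P$ negates the sequence. It does not change when $Q$ is replaced with $Q + 2P$ or $-Q$. The two ranges in question are $R(q/p)$ and $R(p/q)$.

Let $Y_i$ be the partial sums of $\sigma$, so that $Y_i - Y_{i - 1} = \sigma_i$. The terms $\tau_v$ with $\floor{vp/q} = i$ form a nonempty alternating run which starts with $\sigma_i$ and sums to $(\sigma_i + \sigma_{i + 1})/2$. Up to a common constant, the partial sums of $\tau$ therefore enter this run at $Y_i - \sigma_i/2$, and take exactly the two values $Y_i \pm 1/2$ along it. So $R(p/q) = R(q/p) + 1$.

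Since $R(q/p) = R(r_2/p)$ and $R(0/1) = 1$, induction on $\ell$ completes the proof. $\square$

\section{A Construction of Tours}

We divide the board into a \emph{frame} of thickness $O(q\ell)$ and a \emph{core}. First we cover the frame with paths which run around it, so that no cycle can stay near a corner or a side. Then we extend this cover to the core, which splits into $q^2$ grid graphs, by means of a flow between these grids. Finally we merge the cycles with switches.

We begin with the grids. For a cell $z = (x, y)$ of $\Z^2$, set
\[s = (-1)^{px + qy}, \qquad t = (-1)^{qx + py}.\]
A move $(\pm p, \pm q)$ reverses $s$ and preserves $t$, and a move $(\pm q, \pm p)$ does the opposite. The \emph{level moves} from $z$ are $(sp, \pm q)$ and $(\pm q, tp)$. The components of $\Z^2$ under level moves are the \emph{levels}. For $p = 1$ these are Kam\v{c}ev's levels (\cite{Ka}).

The \emph{centre} of $z$ is the point $z + \frac{p}{2}(s, t)$. Level moves displace it by $(0, \pm q)$ and $(\pm q, 0)$, and it identifies each level with a square grid of mesh $q$. Explicitly, for $(i, j)$ in $\Z_q \times \Z_q$ and $(x, y) = (2pi, 2pj)$, the level $\lambda(i, j)$ consists of the cells congruent modulo $2q$ to
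\[(x, y), \quad (x + p + q, y + p + q), \quad (x + p, y + q), \quad (x + q, y + p).\]
The first two classes are black and the last two are white. Every other move joins two levels which are neighbours in the toroidal grid $\Lambda = \Z_q \times \Z_q$.

A function on $\Lambda$ has \emph{cost} at most $K$ if it is the divergence of a real flow carrying at most $K$ on each edge of $\Lambda$.

\st{Lemma 2} Let $mn$ be even and $m, n \ge q$. Let $I(\lambda)$ be the number of black cells minus the number of white cells in $\lambda \cap B$. Then $I$ has cost $O(\ell(m + n)/q + \beta)$.

\st{Proof} Let $M(x)$ count the integers in $[0, m)$ congruent to $x$ modulo $2q$, and let $M_\pm(x) = (M(x) \pm M(x + q))/2$. With $x = 2pi$, set
\begin{align*} A_1(i) &= M_+(x) - M_+(x + p), & A_2(i) &= M_-(x) + M_-(x + p),\\ A_3(i) &= M_+(x) + M_+(x + p), & A_4(i) &= M_-(x) - M_-(x + p). \end{align*}
Define $A'_1(j)$, \ldots, $A'_4(j)$ in the same way from $n$. Counting the four classes of $\lambda(i, j)$ gives
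\[I = A_1A'_1 + A_2A'_2 + A_3A'_4 + A_4A'_3.\]

We have $4M_-(x) = (-1)^{\floor{x/q}} - (-1)^{\floor{(x - m)/q}}$, and $m$ is congruent to a multiple of $p$ modulo $q$. So $4(-1)^kM_-(kp)$ is the sum or difference of two shifts of $\tau_k$. Hence $A_4$ sums to zero over $\Z_q$ and, by Lemma 1, has partial sums $O(\ell)$. Since $A'_3 = O(n/q)$, the product $A_4A'_3$ has cost $O(\ell n/q)$. Likewise $A_3A'_4$ has cost $O(\ell m/q)$.

Let $g_0 = A_1A'_1 + A_2A'_2$. It sums to zero over $\Lambda$, because $I$ does. Let $g_k$ be the average of the translates of $g_{k - 1}$ by all vectors in $[0, b_k)^2$. As $b_\nu = q$, we have $g_\nu = 0$. The difference $g_k - g_{k + 1}$ has cost $O(b_{k + 1}\max|g_k|)$, since each translation moves the values of $g_k$ fewer than $b_{k + 1}$ steps along each axis.

The function $M$ is a constant plus the indicator of an interval of $\Z_{2q}$. So $A_1$ and $A_2$, viewed as step functions of $x/2q = ip/q$, have variation $O(1)$ and mean $O(1/q)$. By (D), their averages over $b_k$ consecutive values of $i$ are $O(1/b_k)$. The same holds for $A'_1$ and $A'_2$. Averaging operators commute and do not increase the maximum absolute value, so $\max|g_k| = O(1/b_k^2)$. Summing over $k$ shows that $g_0$ has cost $O(\beta)$. $\square$

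\medskip

We turn to the sides of the board. If coordinates are measured from another corner or along the other axis, the formulas for $s$ and $t$ change at most in sign. Everything up to the end of Lemma 6 holds for either choice of each sign.

A \emph{track} is the set of all cells of one colour with a given abscissa $x \ge 0$. For a track $z$ and $d = \pm p$ or $\pm q$, we write $z + d$ for the track of the opposite colour with abscissa $x + d$. The step from $z$ to $z + d$ is \emph{short} if $d = \pm p$ and \emph{long} otherwise.

We represent tracks by the points of
\[U = \{(v, i) \in \Z^2 : x = vp - iq \ge 0\},\]
the parity of $v + i$ giving the colour under either convention. Two points represent the same track when they differ by a multiple of $(2q, 2p)$. \emph{Line $i$} consists of the points $(v, i)$. Thus the step $+p$ increases $v$, the step $-q$ leads from line $i$ to line $i + 1$, and $s = \pm(-1)^v$.

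We cover $U$ with disjoint directed \emph{pieces} in a sequence of rounds, all invariant under translation by $(2q, 2p)$. At each time the uncovered points of line $i$ are those with $v \ge u_i$, where the \emph{frontier} $u_i$ is nondecreasing in $i$. Initially $u_i = \ceil{iq/p}$. A \emph{domino} is the directed two-cycle on two consecutive points of a line.

Every round ends by laying a \emph{rim}. This is the path which, for each $i$, runs along line $i$ from $u_i$ to $u_{i + 1}$ and there steps to line $i + 1$. Afterwards the frontier on line $i$ is the old $u_{i + 1}$ plus one.

Let $\delta_i = u_{i + 1} - u_i$, and let $Y_i$ be the partial sums of the signs $(-1)^{u_i + i}$. Laying a rim only shifts the sequence of signs by one place. By Lemma 1 its range is initially $\ell$. Call $i$ a \emph{peak} if $Y_i$ is maximum; then $\delta_i$ is even. While the range exceeds one, perform the following two rounds.

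\smallskip

\emph{Round 1}. For every peak $i$, cover $[u_i, u_{i + 1})$ on line $i$ with dominoes. Lay a rim. Now $\delta_i = 0$ at every peak.

\smallskip

\emph{Round 2}. For every peak $i$, with $u = u_i = u_{i + 1}$, increase $u_i$ and $u_{i + 1}$ by one. The frontier stays nondecreasing, because either $i + 2$ is also a peak or $\delta_{i + 1}$ is odd. Lay a rim, and replace its step from $(u + 1, i)$ to $(u + 1, i + 1)$ with the \emph{detour}
\[(u + 1, i) \to (u, i) \to (u, i + 1) \to (u + 1, i + 1).\]

Round 2 lowers $Y_i$ by two at each peak, and so lowers the range by one. When the range is one, all $u_i$ have the same parity. If necessary, lay one more rim so that $s = 1$ on the frontier. Then cover the rest of $U$ with \emph{final} dominoes.

The pieces define a permutation $\pi$ of the tracks, with steps $p$, $-p$, and $-q$. We call it a \emph{scheme}. There are at most $2\ell - 1$ rounds, and each increases the largest abscissa on the frontier by less than $3q$. So the frontier stays in $x < h$, where
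\[h = 6q\ell.\]
For $x \ge h$, both $\pi$ and $\pi^{-1}$ take the step $sp$.

Order the pieces by rounds, with the dominoes of a round before its rim, and with the final dominoes last, by increasing abscissa. A directed step of a piece is \emph{linked} if its translate by $+q$ (for a short step) or $+p$ (for a long step) is a directed step of a later piece.

\st{Lemma 3} Along every piece, at most $O(\ell)$ consecutive steps are unlinked.

\st{Proof} The step $+p$ of a domino on line $i$ is linked. Its translate on line $i - 1$ belongs to the rim of the same round or, for a final domino, to another final domino.

Let $Z$ be a rim and $u$ the frontier just after it. Apart from detours, $Z$ steps from line $i$ to line $i + 1$ at $v = u_i - 1$ and then runs to $v = u_{i + 1} - 1$. On line $i$, either $[u_i, u_{i + 1})$ is next covered with dominoes, or the next rim covers $[u_i + 1, u_{i + 1}]$. So among any four consecutive short steps of $Z$, one is linked.

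Suppose that $\delta_i$ is even. We look for a linked step of $Z$ between lines $i - 2$ and $i + 2$.

If the next round puts a detour through line $i$ or $i + 1$, then $Z$ has no detours, and the long step of that detour is the translate of a long step of $Z$. Suppose that it does not. If $\delta_i \ge 2$, the step of $Z$ from $(u_i, i + 1)$ to $(u_i + 1, i + 1)$ is linked.

Now let $\delta_i = 0$ and let $Z$ not be the last rim. If line $i + 1$ receives dominoes in the next round, then $\delta_{i + 1}$ is even and positive, and the previous case applies to it. Otherwise the next rim steps from line $i$ to line $i + 1$ at $v = u_i$. The corresponding step of $Z$ is then linked, unless it was replaced with a detour. In that event $\delta_{i - 1} = 0$ and the preceding long step was not replaced, so we use $i - 1$ instead of $i$.

The number $\delta_i$ is odd exactly when the signs at $i$ and $i + 1$ agree. So there are fewer than $\ell$ consecutive odd $\delta_i$. After the last rim all $\delta_i$ are even, and at most $h/q$ consecutive ones vanish because the frontier lies in $0 \le x < h$. The lemma follows. $\square$

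\medskip

For $\pi$ a scheme or the inverse of a scheme, and $d = p$ or $q$, let $\rho_d(z) = \pi(z + d)$. Both maps are injective. Call a track \emph{stuck} if $\rho_q$ fixes it. The inverse of a scheme has no stuck tracks.

\st{Lemma 4} (a) Starting from a track which is not stuck, every application of $\rho_q$ increases $x$, and $j$ applications increase it by $jq + O(q\ell)$.

(b) Starting from a stuck track, the iterates of $\rho_p$ reach $x \ge h$, and use $O(\ell)$ long steps of $\pi$ before they do.

\st{Proof} In either case the path $z$, $z + d$, $\rho_d(z)$, $\rho_d(z) + d$, \ldots\ in $U$ never turns back. Indeed, $\rho_d$ does not fix $z$ and is injective. The path alternates between two matchings. One, $V$, joins each point of $\Z^2$ of the colour of $z$ to its neighbour at $+d$. The other, $M$, joins each point of $U$ of the opposite colour to its image under $\pi$.

We compare their height functions (\cite{T}). The height of a matching is defined on the faces of $\Z^2$ which touch $U$. On crossing an edge that has an end in $U$, with its black end on the left, the height changes by $3/4$ if the edge is in the matching and by $-1/4$ otherwise. This is consistent because each point of $U$ is matched once.

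The edges leaving $U$ are not in $M$. The colours of their ends in $U$ follow the sequence $\sigma$ for the short edges and the sequence $\tau$ for the long ones. By Lemma 1, the height of $M$ varies by $O(\ell)$ along the boundary of $U$. It therefore varies by $O(\ell)$ throughout $x \le h + 2q$, since this region is within $O(\ell)$ faces of the boundary. The height of $V$ is $\pm v/2 + O(1)$ when $d = q$ and $\pm i/2 + O(1)$ when $d = p$.

Walking alongside the alternating path, we cross only edges in neither matching, so the two heights change equally. Thus, while the iterates stay in $x < h$, the coordinate $v$ varies by $O(\ell)$ if $d = q$, and $i$ varies by $O(\ell)$ if $d = p$.

For (a), each application adds $q - p$, $q + p$, or $2q$ to $x$ and decreases $i = (vp - x)/q$. So there are $O(\ell)$ iterates in $x < h$. From then on $x$ increases alternately by $q - p$ and $q + p$.

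For (b), an application with a long step increases $i$ by one. An application with a short step preserves $i$ and adds $2p$ to $x$. $\square$

\medskip

The \emph{standard lift} of a scheme, or of its inverse, is the permutation of the half-plane $x \ge 0$ which moves each cell by $(\pm p, q)$ or $(\pm q, p)$, according to the step of its track. A \emph{twisted lift} of a scheme is any permutation of the half-plane which does the same, except that a long step may be realised by either $(-q, p)$ or $(-q, -p)$.

To \emph{mirror} a set of arcs is to reflect it in a line and then reverse every arc. Mirroring in a horizontal line interchanges the standard lifts of schemes and the standard lifts of their inverses.

\st{Lemma 5} There are a permutation of the quadrant $x, y \ge 0$ and a number $D_0 = O(q\ell)$ with the following properties. All arcs of the permutation are of the forms $(\pm p, q)$ and $(-q, \pm p)$, and so increase $y - x$. Those with heads in $x, y \ge h$ are level moves. In $y - x > D_0$ the permutation agrees with a twisted lift, and in $x - y > D_0$ it agrees with a twisted lift mirrored in the diagonal.

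\st{Proof} Take a scheme $\pi$ for the tracks of constant $x$ and a scheme $\pi'$ for the tracks of constant $y$. We suppress colours in the notation. We assign a tail to each head $(x, y)$.

If $x$ is stuck for $\pi$, take the tail $(x + q, y + (-1)^{\floor{y/p}}p)$. This uses, once each, the tails from whose $x$-tracks $\pi$ takes a long step.

If $x$ is not stuck and $\pi'(y) = y - q$, take the tail $(\pi^{-1}(x), y - q)$. Of the remaining tails, this uses once each those whose $y$-tracks are stuck for $\pi'$.

Join each remaining head $(x, y)$ to the two cells
\[P(x, y) = (\pi^{-1}(x), y - q), \qquad P'(x, y) = (x + q, \pi'(y)),\]
the first one only if $y \ge q$. Both are remaining tails. Every remaining tail lies on one $P$-edge, and lies on a $P'$-edge exactly when its abscissa is at least $q$. Following a $P'$-edge and then a $P$-edge takes the head $(x, y)$ to the head $(\pi(x + q), \pi'(y) + q)$, increasing both coordinates.

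So the components of this bipartite graph are one-way infinite paths. Each begins either at a tail with $x < q$, and is then perfectly matched by its $P$-edges, or at a head with $y < q$, and is then perfectly matched by its $P'$-edges. These matchings complete the permutation.

By Lemma 4(a), applied to each coordinate, $y - x$ varies by $O(q\ell)$ along a component. Hence only $P$-edges are chosen in $y - x > D_0$, and only $P'$-edges in $x - y > D_0$, for a suitable $D_0 = O(q\ell)$ exceeding $2h$. The stated properties can now be read off from the rules. $\square$

\medskip

Two corners supply different lifts to the side between them, and we need to pass from one to the other. Fix $X \ge 2h$. The \emph{band} consists of the cells with $x \ge 0$ whose centres have abscissa less than $X$. The other cells of the half-plane are \emph{outer}. Every lift permutes the band.

\st{Lemma 6} Suppose that either

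(i) $f_1$ is a twisted lift of a scheme and $f_2$ is the standard lift of the same scheme; or

(ii) $f_1$ is the standard lift of a scheme and $f_2$ is the standard lift of the inverse of a scheme.

Then there is a set of arcs, each with an end in the band, such that every cell of the band is the tail of one and the head of one, and every outer cell lies on at most one. For some $W = O(X)$, the set agrees with $f_1$ in $y < -W$ and with $f_2$ in $y > W$. The outer cells that it meets have centres of abscissa less than $X + q$. All of its arcs increase $y - x$ in case (i), and all of them increase $y$ in case (ii).

\st{Proof} Call the region $x < h$ the \emph{layer}. Outside it, $f_1^{-1} = f_2^{-1}$. In case (i), call every outer cell a \emph{source}. In case (ii), call an outer cell a \emph{source} if $\floor{y/(2q - 2p)}$ is even and a \emph{sink} otherwise.

For $f = f_1$ or $f_2$ and $z_0$ in the layer, we define a \emph{route} $z_0$, $w_0$, $z_1$, $w_1$, \ldots, in which $z_{j + 1} = f(w_j)$. It ends at the first outer $w_j$. The arcs from $w_j$ to $z_j$ are its \emph{auxiliary} arcs. We take $w_j = z_j + (q, -p)$, with two exceptions.

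First, if the track of $z_0$ is stuck, we take $w_j = z_j + (p, -q)$ for as long as $z_j$ is in the layer.

Second, if $z_j + (q, -p)$ is a sink, we take $w_j = z_j - (q, p)$. Then $z_{j + 2} = z_j + (0, 2q - 2p)$, and $w_{j + 2}$ is a source.

By Lemma 4, every route ends at a source. Along it $y$ varies by $O(X)$, and while it is in the layer $y$ varies by at most $D - 2q$, for some $D = O(q\ell)$. Here we use that a step of the first exceptional kind changes $y$ only when the scheme takes a long step.

Moreover, each cell occurs as some $w_j$ on at most $\kappa = O(\ell)$ routes. Indeed, the maps $z \mapsto f(z + (q, -p))$ and $z \mapsto f(z + (p, -q))$ are injective. An orbit of the first map over tracks which are not stuck contains $O(\ell)$ cells of the layer. It also contains at most two cells with $h \le x < h + 2p$, and only there can routes from stuck tracks join it. An orbit of the second map contains $O(\ell)$ cells of stuck tracks, since such cells are reached by long steps. The second exception multiplies the count by a constant.

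Let $w = O(q\ell)$ be an integer with $w \ge 6D$ and $w \ge 10q\kappa$. Form a bipartite graph between tails and heads from the following arcs:
\begin{itemize}
\item the arcs of $f_1$ in the band with an end in $y < w$;
\item the arcs of $f_2$ in the band with an end in $y \ge 0$;
\item the auxiliary arcs of all routes which start in $-2q \le y < w + 2q$;
\item in case (ii), the auxiliary arcs given by the mirrored construction, with sinks in place of sources.
\end{itemize}
All of these arcs have the required monotonicity. No outer cell occurs both as a tail and as a head. By (B), it suffices to match all heads in the band, and separately all tails in the band.

We check Hall's condition for a finite set $S$ of heads in the band. Let $\Gamma$ be its neighbourhood, and let $S^*$ be the part of $S$ in the layer with $-2q \le y < w + 2q$. For an integer $c$ in $[0, w)$, let $S^*_c(r)$ be the part of $S^*$ with $|y - c| \le r$. Let $g_c$ be $f_1^{-1}$ in $y < c$ and $f_2^{-1}$ in $y \ge c$.

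At most two cells have the same image under $g_c$, and then both are in the layer with $|y - c| \le 2q$. So $g_c(S)$ is a subset of $\Gamma$ of size at least $|S| - |S^*_c(2q)|$.

From each $z_0$ in $S^* \setminus S^*_c(D)$, follow the route for $f_1$ if $z_0$ is below $c$, and for $f_2$ otherwise. Along this route, $z_{j + 1}$ is the only preimage of $w_j$ under $g_c$. Take the largest $j$ such that $z_0$, \ldots, $z_j$ are all in $S$. Then $w_j$ is in $\Gamma$ but not in $g_c(S)$. Consequently,
\[|\Gamma| - |S| \ge \frac{|S^*| - |S^*_c(D)|}{\kappa} - |S^*_c(2q)|.\]
The average of the right-hand side over $c$ is at least
\[|S^*|\left(\frac{1 - 3D/w}{\kappa} - \frac{5q}{w}\right) \ge 0.\]
So the heads can be matched.

In case (ii), the tails can be matched by the mirrored argument. In case (i), use $f_1$ on the tails with $y < 0$ and $f_2$ on the others. This map is injective, because the two lifts agree on tracks and $f_2$ moves every cell of a track at least as far up as $f_1$ moves any. $\square$

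\medskip

We now assemble the frame. Fix $H = O(q\ell)$ with $H \ge 3D_0$. Assume from here on that $m, n \ge Cq\ell$, where the absolute constant $C$ is large compared with all earlier ones.

Choose a rectangle whose sides have lengths divisible by $6q$ and contain no centre of a cell. Let its distances from the left and right sides of $B$ be between $H$ and $H + 6q$, and its distances from the other two sides be between $2H$ and $2H + 6q$. The \emph{core} consists of the cells with centres in this rectangle, and the \emph{frame} is the rest of $B$.

Cut the rectangle into $k_1 \times k_2$ square \emph{boxes} of side $6q$. Every level meets the core in a $6k_1 \times 6k_2$ grid. It meets each box in a $6 \times 6$ grid, which we call a \emph{tile}. The \emph{gate} is the part of the left side of the frame with $0.38n \le y < 0.42n$.

\st{Lemma 7} There is a set $\Phi$ of arcs in $B$, each with an end in the frame, with the following properties.

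(a) Every cell of the frame is the tail of one arc and the head of one arc.

(b) Every cell of the core lies on at most one arc. Call it a \emph{terminal} if it lies on one. In each level's grid, the terminals lie in sixteen boundary intervals, or \emph{windows}, of length $O(\ell)$. These are at distance $O(\ell)$ from the points one quarter, one half, and three quarters along each side, and at both ends of the two horizontal sides.

(c) In the gate, $\Phi$ agrees with the standard lift of a scheme. Every directed cycle of $\Phi$ passes through the whole length of the gate.

\st{Proof} Apply Lemma 5 at each corner, in suitably rotated coordinates. All four permutations then run around the board in the same sense. Describe each side in the coordinates of the corner at which it begins. The side begins with a twisted lift and ends with a mirrored twisted lift.

One quarter along the side, use Lemma 6(i) to pass to the standard lift of a scheme. At three quarters, use the mirrored Lemma 6(i) to arrive from the standard lift of the inverse of a scheme. At one half, join the two standard lifts by Lemma 6(ii). Keep the arcs with an end in the frame. This gives (a), the first part of (c), and twelve of the windows.

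The remaining terminals come from Lemma 5. Its arcs near the core are level moves. Outside the strip $|x - y| \le D_0$ they displace centres parallel to the nearer side of $B$. By the choice of margins, they enter or leave the core only across its horizontal sides, within $2H$ of its corners. A boundary cell of a level's grid has only one level neighbour in the frame, unless it is a corner of that grid. The corners are outside the strip, where the arcs run straight through the grid, so they too lie on at most one arc of $\Phi$. This proves (b).

Cut each side of the frame at $0.3$ and $0.6$ of its length. Each cut is crossed in one direction only. Between the two cuts of a side, all arcs increase $y$. In the part around a corner, all arcs increase $y - x$ in that corner's coordinates; mirroring in the diagonal preserves this property. So no directed cycle stays within one part, and every directed cycle passes through all eight parts. $\square$

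\medskip

By (c), $\Phi$ has no two-cycles, and we may also view it as an undirected graph. We extend it to the core. Let $d(\lambda)$ be the number of black terminals minus the number of white terminals in the level $\lambda$.

\st{Lemma 8} If $mn$ is even, then $d$ has cost $O(\ell(k_1 + k_2) + \beta)$.

\st{Proof} Send one unit along each edge of $\Phi$, from its black end to its white end. The net outflow from $\lambda$ is $2I(\lambda) + d(\lambda)$, since frame cells have degree two and the core part of $\lambda$ is balanced. Each level has $O(\ell(k_1 + k_2))$ cells in the frame, so $2I + d$ has cost $O(\ell(k_1 + k_2))$. Now apply Lemma 2. $\square$

\medskip

Terminals may be crowded together, so we spread them out. Consider one window in one level. Use grid coordinates along the side and away from it, the first one increasing away from the corner for a window at a corner, and upwards or rightwards otherwise. Place the origin at a tile boundary, so that the terminals are at positions $0 \le t_1 < \cdots < t_r < R$, where $6$ divides $R$ and $R = O(\ell)$. Set $t_0 = -1$.

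The \emph{vestibule} $[0, R + 6) \times [0, 12r)$ is a union of tiles. It is partitioned into $r$ \emph{arms}. Arm $j$ is the union of a possibly empty stem and a bar:
\[(t_{j - 1}, t_j] \times [0, 12(r - j)) \qquad \text{and} \qquad (t_{j - 1}, R + 6) \times [12(r - j), 12(r - j + 1)).\]
Starting from the terminal $t_j$, we can traverse the stem row by row and enter the bar at a cell of the terminal's colour. By (A), the path can be continued to a Hamiltonian path of the arm which ends at any cell of the bar of the opposite colour.

Call a tile \emph{ordinary} if it is in no vestibule. The end of each bar borders two ordinary tiles. The vestibules are small and far apart, so the ordinary tiles of each level are connected under adjacency by side.

\st{Lemma 9} Suppose also that $mn$ is even and $mn \ge Cq^2\beta$. Then $\Phi$ extends to a pseudotour of $B$ with the following properties.

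(a) It contains both edges within each ordinary tile at each corner of that tile.

(b) Every cell of a vestibule lies on a cycle which meets an ordinary tile.

(c) Its edges between ordinary tiles connect all levels.

\st{Proof} Form a graph whose nodes are the arms and the ordinary tiles. Join each arm to its two tiles. Join two tiles if they share a side in one level, or if they lie in one box and in neighbouring levels.

For any two joined nodes and either colour, there is a move from a cell of that colour in the first node to a cell of the second which avoids the corners of ordinary tiles and, in an arm, uses the bar. Within a level this is clear. For the levels $\lambda$ and $\lambda + (2p, 0)$, note that two of the four central cells of a tile have $s = -1$, one of each colour. The move $(p, q)$ displaces their centres by $(2p, q)$, and so leads to cells of the same box which are not corners. The translation $(0, 2p)$ is symmetric.

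Reserve two boxes on the left side of the core near $y = 0.45n$, and take a Hamiltonian path of $\Lambda$. For each edge of this path, using the two boxes alternately, cover the two corresponding tiles with one cycle by means of (A). This gives (c). Delete the tiles of the reserved boxes from the graph.

We claim that the arms of the black terminals can be joined to the arms of the white terminals by disjoint paths of nodes which use every arm as an end. By integrality, it suffices to find a real flow with supply one at each black arm, demand one at each white arm, and at most one unit through each tile.

Let $Q$ be the set of boxes in the middle third of the core in both directions. From each arm send half a unit into each of its two tiles. Continue within the level in three straight legs. The first runs parallel to the side, of $k$ boxes say, for a distance uniformly distributed between $k/20$ and $k/10$. The second runs perpendicular to the side, to a uniformly distributed row of $Q$. The third runs along that row to a uniformly distributed box of $Q$. For a white arm, reverse this flow.

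By the positions of the windows, these legs avoid the vestibules and the reserved boxes, and the first legs are disjoint. So the first legs put at most $1/2$ through a tile. A level has $O(\ell)$ terminals, so the other legs put $O(\ell/k_1 + \ell/k_2)$ through a tile.

Each tile of $\lambda$ in $Q$ is left with an excess of $d(\lambda)/|Q|$. Remove these excesses by running the flow of Lemma 8, divided by $|Q|$, in every box of $Q$. The total through any tile is at most
\[\frac{1}{2} + O\left(\frac{\ell}{k_1} + \frac{\ell}{k_2} + \frac{\beta}{k_1k_2}\right) = \frac{1}{2} + O(1/C) \le 1.\]
This proves the claim.

Follow each path of nodes from its black terminal to its white terminal. Enter every node at a black cell, cover it with a Hamiltonian path, and leave it at a white cell. Cover every unused tile with a Hamiltonian cycle. Together with $\Phi$, this is a pseudotour satisfying (b). No Hamiltonian path of a tile ends at a corner, so (a) holds as well. $\square$

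\st{Lemma 10} The cycles of this pseudotour can be merged into one.

\st{Proof} For any two ordinary tiles sharing a side in a level, choose one end of the common side. The two parallel corner edges along that side at that end form a switch. These switches share no edges. By Lemma 9, they merge all cycles which meet the core.

A \emph{strand} is a maximal path of $\Phi$ within the gate. By Lemma 7(c), every cycle which avoids the core contains a strand. Each strand lies over one piece of the scheme and has at least $0.04C\ell - 2$ arcs. We give each strand twenty candidate switches.

If the centres of its cells are within $q$ of the core, the strand runs along a line of its level next to the core, past more than twenty ordinary tiles. Each of these tiles has a corner edge on its outer side, not used above, which forms a switch with an arc of the strand.

Every other strand has, by Lemma 3, at least twenty arcs over linked steps at distance more than $2q$ from both ends of the gate. Translate such an arc by $(q, p)$ if its step is short and by $(p, q)$ if it is long. The result is an arc of a strand over a later piece, and the two arcs form a switch.

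All candidates consist of opposite sides of a rhombus of moves, and an edge lies in at most six such rhombuses. So a candidate shares an edge with at most ten others. By (C), we can choose one candidate for each strand so that no two share an edge.

The chosen switches lead from each strand through later and later pieces to the core. Together with the switches between tiles, they merge all cycles. $\square$

\medskip

Lemmas 7--10 establish the following.

\st{Theorem 1} There is an absolute constant $C$ such that $L$ tours every $m \times n$ board with
\[mn \text{ even}, \qquad m, n \ge Cq\ell, \qquad mn \ge Cq^2\beta.\]

\section{Obstructions and the Threshold}

Both lower bounds come from one count, in the spirit of the colouring arguments in \cite{Kn} and \cite{O}. Suppose that the cells are divided into at least three cyclically ordered classes, of sizes $T_k$, and that every move joins consecutive classes. If a pseudotour has $e_k$ edges between classes $k$ and $k + 1$, then $2T_k = e_{k - 1} + e_k$. Therefore
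\[T_k - T_{k + 1} + T_{k + 2} - \cdots + T_{k + 2r} \ge 0 \tag{$*$}\]
for all $k$ and all $r \ge 0$.

\st{Lemma 11} If $m = j(p + q) + q$ with $0 \le j \le \ell - 2$, then no $m \times n$ board admits a pseudotour.

\st{Proof} Let class $k$ consist of the cells with $x \equiv kp \pmod{p + q}$. Then $T_k = nj$ if $kp \bmod (p + q) \ge q$, and $T_k = n(j + 1)$ otherwise. The first case occurs exactly for $k = i + \ceil{iq/p} - 1$ with $i$ an integer, and there $(-1)^k = -\sigma_i$.

By Lemma 1, some consecutive terms of $\sigma$ sum to $\pm\ell$. By maximality, the first and last of them have the sign of the sum. Between the corresponding values of $k$, the alternating sum in $(*)$ equals $n(j + 1 - \ell) < 0$. $\square$

\medskip

The second obstruction comes from the diagonals. Let $\psi(t) = \{t\}^2 - \{t\} + 1/6$ be the periodic Bernoulli function. It has mean zero and Lipschitz constant one, and
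\[\sum_{j = 0}^{b - 1} \psi\left(t + \frac{j}{b}\right) = \frac{\psi(bt)}{b}, \qquad \psi(t) - \psi\left(t + \frac{1}{2}\right) = \frac{1}{4} - |t| \quad \text{for } |t| \le \frac{1}{2}.\]
With $\gamma = (p + q)/2q$, set
\[G(J) = \sum_{k = 0}^{2J - 1} (-1)^k\psi(k\gamma).\]

\st{Lemma 12} For some $J$ with $0 \le J \le q/8$, we have $G(J) \ge 0$ and $\beta \le 256G(J) + 66\ell^2$.

\st{Proof} Call an index $i < \nu$ \emph{good} if $a_i + b_i$ is odd and $b_{i + 1} \ge 32b_i^2$. Write $a/b = a_i/b_i$ and $p/q = a/b + \varepsilon$, so that $0 < |\varepsilon| \le 1/(bb_{i + 1})$.

Let $i$ be good and $0 \le j \le b_{i + 1}/8$. In the terms with $2j \le k < 2j + 2b$, replace $k\gamma$ with $k(a + b)/2b + j\varepsilon$. This changes their sum by at most $b^2|\varepsilon| \le 1/(32b)$. Summing the even and odd $k$ separately, we obtain
\[G(j + b) - G(j) \ge \frac{\psi(bj\varepsilon) - \psi(bj\varepsilon + 1/2)}{b} - \frac{1}{32b} \ge \frac{1}{16b}.\]

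Start from $J = 0$. For each good $i$ in increasing order, add $b_i$ to $J$ as many times as possible subject to $J \le b_{i + 1}/8$. At the start of this stage $J \le b_i$. So the number of additions is at least $b_{i + 1}/(8b_i) - 2 \ge b_{i + 1}/(16b_i)$. At the end, the good terms of $\beta$ sum to at most $256G(J)$.

Suppose now that $a$ and $b$ are both odd. For $1 \le v < b_{i + 1}$, the integer $\floor{vp/q}$ equals $\floor{va/b}$ if $\varepsilon > 0$ and $\ceil{va/b} - 1$ if $\varepsilon < 0$. So in this interval $\tau_v$ has the odd period $b$, and its sum over a period is nonzero. Lemma 1 gives $b_{i + 1} \le (\ell + 2)b$. Thus every term of $\beta$ which is not good is at most $\ell + 32$.

It remains to show that $\nu \le 2\ell$. With $r = q \bmod p$, one step of the ordinary algorithm takes $p/q$ to $r/p$, and one step of the even algorithm takes it to $r/p$ or $1 - r/p$. The ordinary continued fractions of these two numbers differ in length by at most one, and both algorithms stop when $r = 0$. The bound follows by induction. $\square$

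\st{Lemma 13} Let $0 \le J \le q/8$ and $G = G(J) \ge 0$. There is an even residue class modulo $2q$ such that, for positive $n$ in that class with $n < 2q\sqrt{G} - q$, the $n \times n$ board admits no pseudotour.

\st{Proof} We may assume that $J > 0$. Every move changes $x - y$ by $\pm(p + q)$ modulo $2q$, and $p + q$ is a unit modulo $2q$. Let class $k$ consist of the cells with $x - y \equiv k(p + q)$. The number of cells with $x - y \equiv \xi$ is
\[\sum_{j \in \Z} \max\{0, n - |\xi + 2qj|\} = \frac{n^2}{2q} + q\left(2\psi\Bigl(\frac{\xi}{2q}\Bigr) - \psi\Bigl(\frac{\xi + n}{2q}\Bigr) - \psi\Bigl(\frac{\xi - n}{2q}\Bigr)\right).\]
Indeed, both sides are continuous periodic piecewise linear functions of a real $\xi$, with the same changes of slope and the same mean.

Consequently $\Sigma = \sum_{k = 0}^{2J - 1} (-1)^kT_k$ depends only on $n$ modulo $2q$. Over the $q$ even residues $n$, the average of $\psi((\xi \pm n)/2q)$ is $\psi(\xi/2)/q^2$. So the average of $\Sigma$ is at least $2qG - 1$. Choose a residue for which $\Sigma \ge 2qG - 1$.

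If there is a pseudotour, then $(*)$ for the classes $1$ through $2J - 1$ gives
\[2qG - 1 \le \Sigma \le T_0 \le n\left(\frac{n}{2q} + 1\right).\]
Hence $(n + q)^2 \ge 4q^2G$. $\square$

\medskip

Let $n$ be the largest even side of a square board which $L$ does not tour. By \cite{Kn}, $n \ge 2q$. Every second side in Lemma 11 is even, so $n \ge (\ell - 2)q$. By Lemmas 12 and 13, $n \ge (2\sqrt{G} - 3)q$ for some $G$ with $\sqrt{\beta} \le 16\sqrt{G} + 9\ell$. Combining these three bounds with Theorem 1, we arrive at our main result.

\st{Theorem 2} There are absolute positive constants $c$ and $C$ such that, for every free leaper,
\[c\,q\bigl(\ell + \sqrt{\beta}\bigr) \le N(p, q) \le C\,q\bigl(\ell + \sqrt{\beta}\bigr).\]
The same bounds hold for the threshold restricted to square boards.

\medskip

We close by evaluating the formula.

\st{Corollary} (a) For each fixed $p$, the threshold has order $q^{3/2}$.

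(b) The threshold is always $O(q^2)$, and it has order $q^2$ when $q = p + 1$.

(c) The threshold is always at least a constant multiple of $q\log\log q$, and it has this order for infinitely many leapers.

(d) The average threshold over the free leapers with $q \le Q$ is $O(Q\log^2 Q)$.

\st{Proof} Let $c_1$, \ldots, $c_\nu$ be the partial quotients of $p/q$, and let $S \le q$ be their sum. Since $b_{i + 1}/b_i \le c_{i + 1} + 1$, we have $\beta \le 2S$. The fractions $r/p$ and $1 - r/p$ have equal sums of partial quotients, so the induction at the end of Lemma 12 also gives $\ell \le S$.

Furthermore, $\beta \ge \floor{q/p}$ and $\ell \le p$, with $\ell = p$ when $q = p + 1$. This proves (a) and (b).

For (c), note that $\beta b_{i + 1} \le (\beta b_i)^2$ and $\nu \le 2\ell$. So $\log q \le 4^\ell\log\beta$, which gives the lower bound. Conversely, choose $c_{i + 1} = 2b_i$ for all $i$. All partial quotients are even, so the leaper is free and $\ell = \nu$. Also $\beta \le 3\nu$, and $\nu = O(\log\log q)$ because $b_{i + 1} \ge 2b_i^2$.

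For (d), we have $N(p, q) = O(qS)$. Yao and Knuth proved in \cite{YK} that the sum of $S$ over all $p \le q$ is $O(q\log^2 q)$. The free leapers have positive density among all pairs $(p, q)$, and the bound follows. $\square$

\begin{thebibliography}{IPS}
\small
\bibitem[B1]{B1} N. Beluhov, A Proof of Willcocks's Conjecture, arXiv:1708.05810, 2017.
\bibitem[B2]{B2} N. Beluhov, The Second Leaper Theorem, arXiv:1706.08845, 2017.
\bibitem[B3]{B3} N. Beluhov, Leaper Tours, \emph{Advances in Combinatorics}, 2022:4.
\bibitem[E]{E} J. Erde, Knight's Tours in Higher Dimensions, arXiv:1202.5548, 2012.
\bibitem[Ha]{Ha} P. E. Haxell, A Note on Vertex List Colouring, \emph{Combinatorics, Probability and Computing} 10, 2001.
\bibitem[He]{He} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publications Math\'ematiques de l'IH\'ES} 49, 1979.
\bibitem[IPS]{IPS} A. Itai, C. H. Papadimitriou, and J. L. Szwarcfiter, Hamilton Paths in Grid Graphs, \emph{SIAM Journal on Computing} 11, 1982.
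\bibitem[JW]{JW} G. P. Jelliss and T. H. Willcocks, The Five Free Leapers, \emph{Chessics} 2, 1976.
\bibitem[Ka]{Ka} N. Kam\v{c}ev, Generalised Knight's Tours, \emph{Electronic Journal of Combinatorics} 21(1), 2014.
\bibitem[Kn]{Kn} D. E. Knuth, Leaper Graphs, \emph{The Mathematical Gazette} 78, 1994.
\bibitem[L]{L} A. L\"ageler, Continued Fractions and Hardy Sums, arXiv:2203.09834, 2022.
\bibitem[MD]{MD} N. S. Mendelsohn and A. L. Dulmage, Some Generalizations of the Problem of Distinct Representatives, \emph{Canadian Journal of Mathematics} 10, 1958.
\bibitem[O]{O} S.-H. Ong, \emph{Cubic Hamiltonian Graphs and Generalized Knight's Tours}, doctoral dissertation, University of Malaya, 2001. Results as quoted in \cite{B3}.
\bibitem[S]{S} A. J. Schwenk, Which Rectangular Chessboards Have a Knight's Tour?, \emph{Mathematics Magazine} 64, 1991.
\bibitem[T]{T} W. P. Thurston, Conway's Tiling Groups, \emph{American Mathematical Monthly} 97, 1990.
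\bibitem[YK]{YK} A. C. Yao and D. E. Knuth, Analysis of the Subtractive Algorithm for Greatest Common Divisors, \emph{Proceedings of the National Academy of Sciences} 72, 1975.
\end{thebibliography}

\end{document}
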